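\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{sub}[lemma]{}

\title{\bf Smoothness of equianalytic and equisingular families of curves: a genus estimate for the obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $S$ be a smooth complex projective surface and $C\subset S$ an irreducible curve. Keeping the analytic type of a singular point $z$ imposes $\tau(C,z)$ conditions on the curves close to $C$, and keeping its topological type imposes $\tau^{es}(C,z)$ conditions. If the conditions from all singular points are independent, the equianalytic, respectively equisingular, family is smooth of the expected dimension at $C$ and is called \emph{T-smooth}. Greuel and Lossen proved this when the number of conditions, diminished by a local correction, is less than $-K_S\cdot C$ \cite[Theorem 3.7]{GL}. For plane curves of degree $d$ the best known quadratic criterion is
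\begin{equation}\label{gls}
\sum_{z\in\Sing C}\gamma(C,z)\le (d+3)^2,
\end{equation}
due to Greuel, Lossen and Shustin (\cite{GLS2}, \cite{GLS3}; we recall $\gamma$ in \ref{not}).

In Theorem \ref{main} we prove that, on any surface, T-smoothness follows from
\[
\sum_{z\in\Sing C}\theta_t(C,z)<(1-2\kappa T^2)\,(C-K_S)^2 ,
\]
provided that $C-K_S$ is ample and $C^2\ge K_S^2$. Here $T$ is the largest number of conditions imposed by one point. The number $\kappa$ is $0$ on $\PP^2$ and is $O(1/d)$ for $C\in|dH|$, $H$ ample. The local invariants $\theta_t$, $0\le t<1$, are introduced in \S1 and satisfy $\theta_t\le\gamma/(1-t)$. They can be much smaller than $\gamma$, because they also measure the singularities of an auxiliary curve defined by the obstruction (\S2). We estimate them for semiquasihomogeneous singularities in \S4. For plane curves whose singularities are ordinary multiple points with general tangent directions, the criterion for the equianalytic family becomes
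\begin{equation}\label{ord}
\sum_{z\in\Sing C}\bigl(\mu(C,z)+3\bigr)<\tfrac14(d+3)^2 .
\end{equation}
A homogeneous $m$-fold point thus costs $4(m-1)^2+12$, against at least $m^2(m-1)$ in (\ref{gls}). In \S5 we construct, for each $m\ge4$, infinitely many curves with $\sum\mu(C,z)=\frac14(d+3)^2$ at which T-smoothness fails. So (\ref{ord}) is sharp up to the summand $3$. Further examples show that on every surface the leading coefficient $1$ in Theorem \ref{main} cannot be raised.

Condition (\ref{gls}) has been conjectured to be asymptotically proper, that is, optimal up to an absolute constant factor (\cite[Conjecture 1]{GLS2}, stated there for topological types; see also \cite{KL}). We show that this is false for analytic types (Corollary \ref{false}), and that the new condition is asymptotically proper for a large class of quasihomogeneous analytic types (Corollary \ref{proper}). We do not obtain properness for all types, and the conjecture for topological types remains open. Bogomolov's theorem was brought to this subject by Chiantini and Sernesi \cite{CS}. It was applied to arbitrary singularities in \cite{GLS1}, with the invariant $(\tau_{ci}+1)^2$. Keilen \cite{Ke} obtained conditions with variants of $\gamma$ on surfaces of Picard number one, products of curves and ruled surfaces, in general with a factor less than $1$ on the right. Our \S2 starts as \cite[Lemma 3.1]{Ke} does; the new ingredients are the genus estimate in Lemma \ref{budget} and the local analysis of \S4. The examples are modelled on those of Segre and of \cite{Sh1}, \cite{GLS1}. The linear criteria of \cite{GL} keep their advantage for reducible curves and for curves with many nodes.

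\section{Test pairs of plane curve singularities}

\begin{sub}\label{not}
Let $R=\C\{u,v\}$ with maximal ideal $\fm$, and put $i(g,h)=\dim R/(g,h)$. Let $f\in\fm^2$ be reduced, with Tjurina ideal $j(f)=(f,f_u,f_v)$. We denote by $I$ either $j(f)$ (the equianalytic case) or the equisingularity ideal $I^{es}(f)$ (the equisingular case). In both cases $j(f)\subset I\subset\fm$. Put $\tau'=\dim R/I$, and let $\tau'_{ci}$ be the largest colength of a complete intersection ideal containing $I$.

The invariant $\gamma$, in the sharpest form \cite{KL}, is the maximum of the numbers
\[
4\ell\qquad\text{and}\qquad \frac{i(f,g)^2}{i(f,g)-\ell},
\]
where $\ell$ is the colength of a complete intersection ideal $I_1\supset I$, and $g\in I_1$ satisfies $i(f,g)\le2\ell$.
\end{sub}

\begin{definition}\label{def}
A \emph{test pair} is a pair $(g,s)\in\fm\times R$ such that $g$ is coprime to $fs$ and
\[
s\cdot I\subset(f,g).
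\]
If $g=\prod b^{n_b}$ is the decomposition into distinct irreducible germs (the branches of $g$), we put
\[
\varepsilon=i(s,g),\qquad \lambda=i(f,g)-i(s,g),\qquad
e=\sum_b n_b^2\,\mu(b)+\sum_{b\ne b'}n_bn_{b'}\,i(b,b'),
\]
the last sum being over ordered pairs. For $0\le t<1$ and $y\ge1$ let $y_t=\max\{1,(1-t)y\}$ and
\[
\Phi_t(y)=4y\bigl(\lambda-(y_t-1)\,\varepsilon-(y-y_t)\,e\bigr).
\]
We define $\theta_t=\max\{4\tau'_{ci},\ \sup\Phi_t(y)\}$, the supremum being taken over all test pairs and all $y\ge1$.
\end{definition}

Since $1\le y_t\le y$, only pairs with $\lambda>0$ matter. For reduced $g$ we have $e=2\delta(g)$. The quotient $s/g$ is a logarithmic residue along $f=0$ in the sense of Saito \cite{Sa}.

\begin{lemma}\label{loc}
Let $(g,s)$ be a test pair.
\begin{itemize}
\item[(i)] $\varepsilon\ge1$ and $\lambda\le\tau'_{ci}$.
\item[(ii)] If $n_b>\tau'$, then $(g/b,s)$ is a test pair, and its $\lambda$ is at least that of $(g,s)$.
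\item[(iii)] $\theta_0\le\gamma$ and $\theta_t\le\theta_0/(1-t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $s$ is a unit, and let $b$ be a branch of $g$. Then $f_u,f_v\in(f,b)$. So along a parametrization of $b$ the derivative of $f$ vanishes to at least the same order as $f$, which is impossible (cf.\ \cite[Lemma 4.1]{Sh1}). Hence $\varepsilon\ge1$.

Let $\lambda>0$. The ideal $I_1=(f,g):s$ contains $I$ and $g$, and $R/I_1$ is isomorphic to the ideal generated by $s$ in $R/(f,g)$. Its colength is therefore $\ell=i(f,g)-\dim R/(f,g,s)$, so
\[
\lambda\le\ell,\qquad 1\le i(f,g)-\ell\le\varepsilon .
\]
A non-zero ideal of the Artinian Gorenstein ring $R/(f,g)$ has a one-dimensional socle. Thus $I_1$ is Gorenstein of codimension two, hence a complete intersection, and $\ell\le\tau'_{ci}$.

(ii) As $b^{\tau'}\in\fm^{\tau'}\subset I$, we can write $sb^{\tau'}=fh_1+gh_2$. Then $b^{\tau'}$ divides $h_1$, and so $s\in(f,b)$. This gives $i(f,b)-i(s,b)\le0$.

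(iii) With $\ell$ as above and $\ell'=\min\{\ell,\,i(f,g)-\ell\}$ we have
\[
\Phi_0(y)\le4y(\ell+\ell'-y\ell')\le(\ell+\ell')^2/\ell'\le\gamma .
\]
The second assertion follows from $\Phi_t(y)\le(y/y_t)\,\Phi_0(y_t)$.
\end{proof}

\section{The curve defined by an obstruction}

\begin{sub}\label{set}
Let $C$ be an irreducible singular curve on the smooth projective surface $S$, and write $K=K_S$. At each $z\in\Sing C$ choose one of the two ideals of \ref{not}; the choice may depend on $z$. Let $X\subset S$ be the finite scheme defined by these ideals, and put
\[
\tau'(C)=\deg X,\qquad T=\max_z\tau'(C,z),\qquad L=C-K .
\]
In this section and the next we assume that $L$ is ample and $C^2\ge K^2$. We fix a number $\kappa\ge0$ such that
\begin{equation}\label{kappa}
K\cdot\Gamma+2\le\kappa\,L\cdot\Gamma\qquad\text{for all irreducible curves }\Gamma\subset S .
\end{equation}
\end{sub}

\begin{proposition}\label{curve}
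Assume that $4\sum_z\tau'_{ci}(C,z)<L^2$ and $H^1(S,\kj_X(C))\ne0$. Then there is an effective divisor $\Delta\not\supset C$, all of whose multiplicities are at most $T$, with the following properties.
\begin{itemize}
\item[(i)] The number $x=\Delta\cdot L/L^2$ satisfies $0<x<\frac12$.
\item[(ii)] At each point $z$ of $\Sigma=\Delta\cap\Sing C$ there is a test pair $(g_z,s_z)$, with $g_z$ an equation of $\Delta$, such that
\[
\sum_{z\in\Sigma}\lambda_z\ge x(1-x)L^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose $X_0\subset X$ minimal with $H^1(\kj_{X_0}(C))\ne0$. By Kodaira vanishing, $X_0\neq\emptyset$. Serre duality gives a non-split extension
\[
0\to\ko_S\to E\to\kj_{X_0}(L)\to0 .
\]
By minimality $E$ is locally free, so that $X_0$ is a local complete intersection \cite[Proposition 3.9]{La}. Hence $4c_2(E)=4\deg X_0<L^2=c_1(E)^2$. Bogomolov's theorem \cite[Theorem 4.2]{La} yields a divisor $\Delta$, a finite scheme $W$ and an exact sequence
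\[
0\to\ko_S(L-\Delta)\to E\to\kj_W(\Delta)\to0,\qquad (L-2\Delta)\cdot L>0 .
\]
The given section of $E$ has finitely many zeros and $(L-\Delta)\cdot L>0$, so it does not come from $\ko_S(L-\Delta)$. Its image in $\kj_W(\Delta)$ is therefore non-zero, and we may take $\Delta$ to be the effective divisor it defines. If $\Delta$ were $0$, then $W$ would be empty and $c_2(E)=0$, which is not the case. This proves (i). Moreover $\Delta\not\supset C$, since $2C\cdot L-L^2=C^2-K^2\ge0$.

Dividing the surjection $E\to\kj_W(\Delta)$ by $\ko_S$ and twisting with $K$, we obtain a homomorphism
\[
\phi:\kj_{X_0}(C)\to\ko_\Delta(K+\Delta)
\]
whose cokernel has finite support. Let $s$ be the image under $\phi$ of the section defining $C$. It does not vanish identically on any component of $\Delta$. At $z\in\Delta$ let $f_z$, $g_z$ be equations of $C$, $\Delta$, and let $s_z\in\ko_{S,z}$ represent $s$. For $h\in\kj_{X_0,z}$ we have
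\[
hs_z\equiv\phi(hf_z)\equiv f_z\,\phi(h)\pmod{g_z}.
\]
For $z\in\Sigma$ this says that $(g_z,s_z)$ is a test pair. For $z\notin\Sigma$ we may take $h=1$ and get $i(f_z,g_z)\le i(s_z,g_z)$. Summing over all points of $\Delta$ and using the Hodge index theorem, we find
\[
\sum_{z\in\Sigma}\lambda_z\ge\Delta\cdot C-\Delta\cdot(K+\Delta)=\Delta\cdot L-\Delta^2\ge x(1-x)L^2 .
\]
Finally, lower every multiplicity of $\Delta$ that exceeds $T$ to $T$. By Lemma \ref{loc}\,(ii) the left-hand side does not decrease. The right-hand side does not increase, because $x(1-x)$ is increasing on $[0,\frac12]$.
\end{proof}

\begin{lemma}\label{budget}
In the situation of Proposition \ref{curve},
\[
\sum_{z\in\Sigma}\varepsilon_z\le(x^2+\kappa x)L^2,\qquad
\sum_{z\in\Sigma}e_z\le(x^2+\kappa Tx)L^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum(\lambda_z+\varepsilon_z)\le\Delta\cdot C=\Delta\cdot L+\Delta\cdot K\le(1+\kappa)xL^2$. Together with \ref{curve}\,(ii) this gives the first inequality.

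Write $\Delta=\sum n_j\Gamma_j$ with distinct irreducible curves $\Gamma_j$. Grouping the local branches according to the component on which they lie, we get
\[
e_z=\sum_jn_j^2\cdot2\delta(\Gamma_j,z)+\sum_{j\ne k}n_jn_k\,(\Gamma_j\cdot\Gamma_k)_z .
\]
The geometric genus of $\Gamma_j$ is non-negative, so $\sum_z2\delta(\Gamma_j,z)\le\Gamma_j^2+K\cdot\Gamma_j+2$. Hence
\[
\sum_{z\in\Sigma}e_z\le\Delta^2+\sum_jn_j^2\,(K\cdot\Gamma_j+2)\le x^2L^2+\kappa T\,\Delta\cdot L .\qedhere
\]
\end{proof}

\section{Independence of the equianalytic and equisingular conditions}

Let $H'_S$ be the stratum of the Hilbert scheme $H_S$ along which each singular point of $C$ keeps its analytic or its topological type, according to the choice made in \ref{set}. Its normal sheaf in the sense of \cite{GL} is $\mathcal N'_{C/S}=\ker(\ko_C(C)\to\ko_X)$.

\begin{theorem}\label{main}
Let $C\subset S$ be an irreducible curve with $C-K_S$ ample and $C^2\ge K_S^2$, and let $T$ and $\kappa$ be as in \ref{set}. Assume that, for some $t\in[0,1)$,
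\begin{equation}\label{crit}
\sum_{z\in\Sing C}\theta_t(C,z)<(1-2\kappa T^2)\,(C-K_S)^2 .
\end{equation}
Then the following hold.
\begin{itemize}
\item[(i)] $H^1(S,\kj_X(C))=0$, and $h^1(C,\mathcal N'_{C/S})=p_g(S)$.
\item[(ii)] $H'_S\cap|C|$ is smooth at $C$ of codimension $\tau'(C)$ in $|C|$, and $H'_S$ is smooth at $C$ of dimension $C^2+1-p_a(C)+p_g(S)-\tau'(C)$.
\item[(iii)] In the equianalytic case, $|C|$ induces a joint versal deformation of all singular points of $C$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item Let $H$ be ample and choose $d_1\ge0$ with $d_1H-K_S$ nef. For $C\in|dH|$, $d>d_1$, one can take $\kappa=(d_1+2)/(d-d_1)$. For bounded $T$ the right-hand side of (\ref{crit}) is then $(1+O(1/d))\,C^2$.
\item For $t=0$ the proof does not use the estimate for $\sum e_z$, so the summand $2$ in (\ref{kappa}) may be dropped. In particular $\sum\gamma(C,z)<(C-K_S)^2$ suffices whenever $-K_S$ is nef.
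\end{enumerate}
\end{remark}

\begin{sub}\textbf{Proof.}
Condition (\ref{crit}) implies $4\sum\tau'_{ci}<L^2$ and $\kappa T<\frac12$. Suppose that $H^1(\kj_X(C))\neq0$. Apply Proposition \ref{curve} and put $y=1/(2x)>1$. By \ref{curve}\,(ii) and Lemma \ref{budget},
\begin{align*}
\sum_{z\in\Sigma}\theta_t(C,z)&\ge4y\sum_{z\in\Sigma}\bigl(\lambda_z-(y_t-1)\varepsilon_z-(y-y_t)e_z\bigr)\\
&\ge4y\bigl(x-x^2-(y-1)(x^2+\kappa Tx)\bigr)L^2=\bigl(1-2\kappa T(y-1)\bigr)L^2 .
\end{align*}
Lemma \ref{loc}\,(i) gives $\lambda_z\le T\varepsilon_z$, and summing over $\Sigma$ yields $1-x\le T(x+\kappa)$. Hence $x\ge(1-\kappa T)/(T+1)\ge1/(2T+2)$, that is, $y-1\le T$. This contradicts (\ref{crit}).

So $H^1(\kj_X(C))=0$, and $H^0(\ko_S(C))\to H^0(\ko_X)$ is surjective. Since $H^1(\ko_S(C))=H^2(\ko_S(C))=0$, we obtain $H^1(\mathcal N'_{C/S})\cong H^1(\ko_C(C))\cong H^2(\ko_S)$. The vanishing of $H^1(\ko_S(C))$ also implies that $H_S$ is smooth at $C$ \cite{Mu}, of dimension $h^0(\ko_C(C))=C^2+1-p_a(C)+p_g(S)$. Consider the map from $(H_S,C)$ to the product of the bases of the semiuniversal deformations of the singular points. By \cite[Theorem 1.4, Lemma 2.7]{GL}, $H'_S$ is the preimage of a smooth subspace with normal space $H^0(\ko_X)$. The surjectivity above says that this map, and even its restriction to $|C|$, is transversal to that subspace. This proves (ii) and (iii).\hfill$\Box$
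\end{sub}

On $\PP^2$ we may take $\kappa=0$.

\begin{corollary}\label{plane}
Let $C\subset\PP^2$ be irreducible of degree $d\ge3$. If $\sum_z\theta_t(C,z)<(d+3)^2$ for some $t\in[0,1)$, then $H'_{\PP^2}$ is smooth at $C$ of dimension $\frac12d(d+3)-\tau'(C)$.
\end{corollary}

By Lemma \ref{loc}\,(iii), the case $t=0$ contains (\ref{gls}) with strict inequality.

\section{Estimates for semiquasihomogeneous singularities}

\begin{sub}\label{qh}
Give $u,du$ the weight $p$ and $v,dv$ the weight $q$, where $p,q$ are coprime positive integers, and let $o(\cdot)$ denote the weighted order. We use two standard facts. First, $i(g,h)\ge o(g)o(h)/pq$, with equality if the initial forms are coprime. Second, the initial form of an irreducible germ is, up to a constant, a power of $u$, of $v$, or of some $u^q-av^p$ with $a\ne0$.

Let $f$ have a reduced initial form $f_0$ of degree $w\ge2\max\{p,q\}$. Every semiquasihomogeneous singularity can be written in this way. Then $\mu=(w-p)(w-q)/pq$, and
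\[
\eta:=\frac{w^2}{pq}\qquad\text{satisfies}\qquad\tau'\le\mu\le\eta\le4\mu .
\]
The partial derivatives of $f_0$ are coprime. Hence $\alpha\wedge df_0\ne0$ for each quasihomogeneous $1$-form $\alpha\ne0$ of degree less than $w$. We define
\[
\nu=\max\frac{n\deg b}{\deg\alpha},
\]
where $\alpha$ runs through these forms, $b$ through the quasihomogeneous polynomials defining a smooth germ, and $n\ge0$ is such that $b^n$ divides $\alpha\wedge df_0$. Put $c=1$ if $\min\{p,q\}=1$, and $c=3$ otherwise.
\end{sub}

\begin{lemma}\label{key}
Let $(g,s)$ be a test pair with $\lambda>0$, and put $N=o(g)/\sqrt{pq}$. There is an integer $k\ge\min\{p,q\}$ such that $o(g)\le k+w-p-q$ and such that $\varepsilon_0=k\,o(g)/pq$ satisfies
\[
\varepsilon_0\le\varepsilon,\qquad\lambda+\varepsilon_0\le\sqrt\eta\,N,\qquad N^2\le\nu\varepsilon_0+ce .
\]
\end{lemma}

\begin{proof}
Since $sf_u,sf_v\in(f,g)$, there is a $1$-form $\alpha=\alpha_1du+\alpha_2dv$ with $s\,df\equiv f\alpha \pmod g$. Let $b$ be a branch of $g$. Its initial form is coprime to one of the partial derivatives of $f_0$, say to that with respect to $u$. Then $i(f_u,b)=(w-p)o(b)/pq$, and $sf_u\equiv f\alpha_1\pmod b$ shows that $\alpha\neq0$. With $k=o(\alpha)$ we get
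\[
i(f,b)-i(s,b)=i(f_u,b)-i(\alpha_1,b)\le(w-k)\,o(b)/pq .
\]
Summing over the branches gives $\lambda\le(w-k)o(g)/pq$. This is the second inequality, and it shows that $k<w$. The first inequality follows from $\varepsilon=i(f,g)-\lambda\ge w\,o(g)/pq-\lambda$.

The congruence for $\alpha$ implies that $g$ divides $f\alpha\wedge df$, hence $\alpha\wedge df$. As $k<w$, the initial form of $\alpha\wedge df$ is $\alpha_0\wedge df_0$, where $\alpha_0$ is the initial form of $\alpha$. So the initial form of $g$ divides $\alpha_0\wedge df_0$, and $o(g)\le k+w-p-q$.

Now expand
\[
N^2=\sum_bn_b^2\,\frac{o(b)^2}{pq}+\sum_{b\ne b'}n_bn_{b'}\,\frac{o(b)o(b')}{pq}.
\]
In the second sum, $o(b)o(b')/pq\le i(b,b')$. If the initial form of $b$ is a power of a smooth polynomial, then $n_bo(b)\le\nu k$ by the definition of $\nu$. These branches contribute at most $\nu\varepsilon_0$ to the first sum. For any other branch we have $p,q\ge2$ and $o(b)\ge pq$, and therefore
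\[
\mu(b)=i(b_u,b_v)\ge\frac{(o(b)-p)(o(b)-q)}{pq}\ge\frac{o(b)^2}{3pq}.
\]
Adding up gives the third inequality.
\end{proof}

\begin{proposition}\label{est}
\begin{itemize}
\item[(i)] For $0<t<1$ we have $\theta_t\le\max\bigl\{\frac{\nu}{1-t},\frac4{1-t},\frac ct\bigr\}\,\eta$.
\item[(ii)] For an ordinary multiple point with $\nu\le2$ we have $\theta_{1/3}\le4\mu+12$.
\item[(iii)] For $f=u^{m_1}+v^{m_2}$, $2\le m_1\le m_2$, we have $\theta_0\le\nu\eta=(m_1-1)m_2^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\rho=\max\{\nu/(1-t),\,c/t\}$. For $y\ge1/(1-t)$, Lemma \ref{key} gives
\begin{equation}\label{big}
\Phi_t(y)\le4y\bigl(\lambda+\varepsilon_0-y((1-t)\varepsilon_0+te)\bigr)\le4y\bigl(\sqrt\eta\,N-yN^2/\rho\bigr)\le\rho\eta .
\end{equation}
For smaller $y$ we have $\Phi_t(y)\le4y\lambda\le4\eta/(1-t)$. Also $4\tau'_{ci}\le4\eta$.

(ii) Let $m$ be the multiplicity, so that $p=q=c=1$, $\eta=m^2$, $\mu=(m-1)^2$ and $\rho=3$. For $y\ge\frac32$, (\ref{big}) gives
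\[
\Phi_{1/3}(y)\le3m^2=4\mu+12-(m-4)^2 .
\]
The case $y=\frac32$ reads $\lambda-e/2\le m^2/2$. Now let $y=1+\beta$ with $0\le\beta\le\frac12$, and put $M=m-1$. Since $\lambda\le M^2$,
\[
\lambda-\beta e=(1-2\beta)\lambda+2\beta(\lambda-e/2)\le(1-\beta)M^2+\beta(2M+1).
\]
Multiplying by $1+\beta$ we obtain
\[
\tfrac14\Phi_{1/3}(y)\le M^2-(\beta M-1-\beta)^2+(1+\beta)(1+2\beta)\le\mu+3 .
\]

(iii) Here $p\ge q$, and $(k+w-p-q)/k\le(w-p)/q$ for all $k\ge q$. This bound for $\nu$ is attained by $\alpha=dv$, $b=u$. So $\nu=(m_1-1)m_2/m_1$ and $\eta=m_1m_2$. Moreover, in Lemma \ref{key} we have $o(g)\le\nu k$, that is, $N^2\le\nu\varepsilon_0$. As in (\ref{big}) it follows that $\Phi_0(y)\le\nu\eta$. Finally $4\mu=4(m_1-1)(m_2-1)\le\nu\eta$.
\end{proof}

For an ordinary multiple point, $\nu$ depends only on the tangent directions.

\begin{lemma}\label{gen}
For each $m\ge2$, a general binary form of degree $m$ has $\nu\le2$.
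\end{lemma}

\begin{proof}
Fix $k<m$. We show that the reduced forms $f$ for which $u^{2k+1}$ divides $\alpha\wedge df$, for some $\alpha\neq0$ of degree $k$, lie in codimension at least two. The lemma follows by letting the linear form $u$ vary in $\PP^1$.

The coefficient of $\alpha\wedge df$ is a non-zero form of degree $m+k-2$, so $k\le m-3$. Put $\psi(v)=f(1,v)$. By Euler's formula, setting $u=1$ turns this coefficient into a non-zero polynomial
\[
P_1\psi'-P_2\psi,\qquad \deg P_1\le k,\qquad\deg(P_1\psi'-P_2\psi)\le m-k-3 .
\]
In particular $P_1\neq0$. Let $v_1,\dots,v_{m'}$ be the roots of $\psi$, where $m'=m$, or $m'=m-1$ if $u$ divides $f$. Dividing by $\psi$ and expanding at infinity, we find
\[
\sum_jP_1(v_j)\,v_j^l=0\qquad\text{for }0\le l\le k+1-(m-m').
\]
Let $D_r=\det\bigl(\sum_jv_j^{l+l'}\bigr)_{0\le l,l'<r}$. By the Cauchy--Binet formula, $D_r$ is the sum of the squared Vandermonde determinants of all $r$-element subsets of the roots. If $m'=m-1$, we obtain $D_{k+1}=0$, which is a non-trivial condition in addition to $u\mid f$. If $m'=m$, we obtain $D_{k+1}=D_{k+2}=0$.

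It remains to see that $D_r$ and $D_{r+1}$ are coprime for $r<m$. Restrict them to the subspace $v_{r+1}=\dots=v_m$. There $D_{r+1}$ becomes $(m-r)\prod_{j<j'\le r+1}(v_j-v_{j'})^2$. On the other hand, $D_r$ is positive at real points with $r$ distinct coordinates, so it is divisible by none of the $v_j-v_{j'}$. The restrictions are thus coprime. A common factor of $D_r$ and $D_{r+1}$ is homogeneous, so it must be constant.
\end{proof}

\section{Applications and Examples}

In this section all singularities are taken up to analytic equivalence.

\begin{corollary}\label{ordinary}
Let $C\subset\PP^2$ be an irreducible curve of degree $d\ge3$ whose singularities are ordinary multiple points with $\nu\le2$, for instance with general tangent directions. If
\[
\sum_{z\in\Sing C}\bigl(\mu(C,z)+3\bigr)<\tfrac14(d+3)^2,
\]
then the equianalytic family is smooth at $C$ of dimension $\frac12d(d+3)-\tau(C)$, and the curves of degree $d$ form a joint versal deformation of all singular points. Further singular points of any kind may be admitted, each adding $\frac38\gamma(C,z)$ to the left-hand side.
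\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $t=\frac13$, together with \ref{est}\,(ii), \ref{gen} and \ref{loc}\,(iii).
\end{proof}

\begin{sub}\label{thr}
To see how sharp these conditions are, fix a surface $S$, a very ample divisor $H$ and a quasihomogeneous $f$ as in \ref{qh}. Consider irreducible curves $C\in|dH|$ with exactly $r$ singular points, all of type $f$, such that $H^0(\ko_S(C))\to H^0(\ko_X)$ is not surjective. At such a curve the equianalytic family in $|C|$ is singular or has dimension greater than expected. Let $\Theta(f)$ be the upper limit of $C^2/r$ over these curves as $d\to\infty$, and $0$ if there are none for large $d$. By Theorem \ref{main} and Remark \ref{rem},
\begin{equation}\label{up}
\Theta(f)\le\theta_t(f)\qquad\text{for all }t\in[0,1).
\end{equation}

We construct such curves as follows. Fix non-zero sections $\zeta$ of $H$ and $\omega$ of $K_S+d_0H$, for a suitable $d_0$; on $\PP^2$ take $d_0=3$. General sections $U$ of $a_1H$ and $V$ of $a_2H$ meet transversally in $r=a_1a_2H^2$ points, at which $\zeta\omega\ne0$. At each of these points $u=U/\zeta^{a_1}$ and $v=V/\zeta^{a_2}$ are local coordinates. Let $X$ be the scheme defined at each of them by $J=j(f)=(f_u,f_v)$.
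\end{sub}

\begin{lemma}\label{res}
Let $\Lambda\neq0$ be a linear form on $R$ which vanishes on $J$ and is a finite linear combination of the coefficients of monomials $u^jv^l$ with
\[
(j+1)a_1+(l+1)a_2\ge d+d_0 .
\]
Then $H^0(\ko_S(dH))\to H^0(\ko_X)$ is not surjective.
\end{lemma}

\begin{proof}
At $z\in X$ write $\omega/\zeta^{d_0}=\omega_z\,du\wedge dv$ with a unit $\omega_z$. Let $G\in H^0(\ko_S(dH))$. For $j,l$ as in the statement, the meromorphic $2$-form $G\omega/(\zeta^{d+d_0}u^{j+1}v^{l+1})$ has poles only along $UV=0$. By the residue theorem \cite[Chapter 5, \S1]{GH}, its local residues at the points $U=V=0$ add up to zero. The residue at $z$ is the coefficient of $u^jv^l$ in $\omega_zG/\zeta^d$. Hence $\sum_z\Lambda(\omega_zG/\zeta^d)=0$, and this is a non-trivial linear relation on $H^0(\ko_X)$.
\end{proof}

\begin{proposition}\label{low}
\begin{itemize}
\item[(i)] If $f$ is homogeneous of degree $m\ge4$, then $\Theta(f)\ge4\mu$. On $\PP^2$ there is, for every $M\ge4$, a curve as in \ref{thr} with $r=M^2$ and $4r\mu=(d+3)^2$.
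\item[(ii)] If $\nu>2$ and the maximum defining $\nu$ is attained with some $b$ not dividing $f$, then $\Theta(f)\ge\nu\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
The algebra $R/J$ is graded Gorenstein with socle degree $\sigma=2w-2p-2q$. Let $\Lambda_0$ be the projection of $R$ to its one-dimensional part of degree $\sigma$. Then $h\in J$ if and only if $\Lambda_0(hR)=0$. Quasihomogeneous elements of $J$ of degree at least $w$ lie in $\fm J$. If $h,h_u,h_v\in\fm J$ and $h_0$ is a unit, then $h_0f+h$ has Tjurina ideal $J$ by Nakayama's lemma. By the Mather--Yau theorem \cite{MY} it defines a singularity of type $f$.

(i) Here $\sigma=2m-4\ge m$. The non-zero binary form $(c_1,c_2)\mapsto\Lambda_0((c_1u+c_2v)^\sigma)$ has at least two distinct zeros in $\PP^1$. Otherwise it would equal $c_2^\sigma$, up to a constant, in suitable coordinates; then $\Lambda_0(uR)=0$ and $u\in J$, which is false. So we may assume that $u^\sigma,v^\sigma\in J$, and then both lie in $\fm J$. Take $a_1=a_2=M>d_0$ and $d=(2m-2)M-d_0$. Let $C$ be defined by
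\[
f(U,V)\,G_0+U^{\sigma+1}G_1+V^{\sigma+1}G_2=0,
\]
with general sections $G_i$ of the appropriate positive multiples of $H$. This linear system has base locus $U=V=0$ and is not composed with a pencil. By Bertini's theorems, $C$ is irreducible and smooth outside the $r$ base points. At these it has type $f$ and Tjurina ideal $J$. Lemma \ref{res} applies with $\Lambda=\Lambda_0$, and $C^2/r=d^2/M^2$ tends to $4\mu$.

(ii) After a quasihomogeneous change of coordinates, and possibly exchanging $u$ and $v$, we may assume $b=u$. So $\alpha\wedge df=u^n\beta\,du\wedge dv$ with $\deg\alpha=k$ and $np/k=\nu$. The polynomial $\beta\neq0$ has degree $k+w-p-q-np<w-p-q$, hence $\beta\notin J$, while $u^n\beta\in J$. Thus $\Lambda(h)=\Lambda_0(\beta h)$ is a non-zero linear form vanishing on $J+(u^n)$. It involves only monomials $u^jv^l$ with
\[
j<n,\qquad(j+1)p+(l+1)q=w-k+np .
\]
For large $M$ put $d=wM$, $a_2=qM$ and $a_1=\lceil(kM+d_0)/n\rceil$. Then $a_1/M\to p/\nu<p/2$, and for the monomials above
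\[
(j+1)a_1+(l+1)a_2=(w-k)M+na_1+(n-1-j)(pM-a_1)\ge d+d_0 .
\]
Let $n_1$ be the least integer with $(n_1-1)p\ge\max\{w,\sigma+1\}$. Then $u^{n_1-1}\in\fm J$. Also $n_1p<2w$, so that $n_1a_1<d$. Let $C$ be a general member of the linear system spanned by
\[
f(\zeta^{pM-a_1}U,V)\qquad\text{and}\qquad U^{n_1}G,\quad G\in H^0\bigl(\ko_S((d-n_1a_1)H)\bigr).
\]
Since $u\nmid f$, the base locus is $U=V=0$. We conclude as in (i), and now $C^2/r=d^2/(a_1a_2)$ tends to $\nu\eta$.
\end{proof}

\begin{sub}\label{ex}\textbf{Examples.}
Combining (\ref{up}) with Propositions \ref{est} and \ref{low}, we obtain on every surface:
\begin{itemize}
\item[(a)] If $f$ is a general binary form of degree $m\ge4$, then $4\mu\le\Theta(f)\le4\mu+12$.
\item[(b)] If $f=u^{m_1}+v^{m_2}$ with $m_1\le m_2$ and $(m_1-1)m_2>2m_1$, then
\[
\Theta(f)=\theta_0(f)=(m_1-1)m_2^2 .
\]
So the right-hand side of (\ref{crit}) cannot be multiplied by a constant greater than $1$. Comparing $u^m+v^m$ with (a) shows that the hypothesis on the tangent directions in Corollary \ref{ordinary} cannot be dropped.
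\item[(c)] Under the hypothesis of \ref{low}\,(ii), put $\bar\nu=\max\{\nu,4\}$ and $t=c/(\bar\nu+c)$. Then
\[
\nu\eta\le\Theta(f)\le\theta_t(f)\le(\bar\nu+3)\,\eta .
\]
\end{itemize}
\end{sub}

Let $V_d(r\cdot f)$ be the family of irreducible plane curves of degree $d$ with exactly $r$ singular points, all of analytic type $f$. Following \cite[Conjecture 1]{GLS2}, a criterion with local invariant $\vartheta$ is \emph{asymptotically proper} for a class of types if there is a constant $A$ with this property: for each $f$ in the class there are infinitely many pairs $(r,d)$ such that $r\vartheta(f)\le Ad^2$ and $V_d(r\cdot f)$ is empty or not T-smooth.

\begin{corollary}\label{false}
Condition (\ref{gls}) is not asymptotically proper for analytic types. More precisely, let $A>0$ and let $f$ be a general binary form of degree $m\ge\max\{4,18A+1\}$. Then $V_d(r\cdot f)$ is non-empty and T-smooth whenever $r\ge1$ and $r\gamma(f)\le Ad^2$.
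\end{corollary}

\begin{proof}
In \ref{not} take $I_1=(f_u,f_v)$ and for $g$ a general polar. Then $\ell=(m-1)^2$ and $i(f,g)=m(m-1)$, so $\gamma(f)\ge m^2(m-1)$. Thus $r\gamma(f)\le Ad^2$ implies $r(\mu+3)\le rm^2\le d^2/18$, and Corollary \ref{ordinary} gives T-smoothness. By Shustin's theorem \cite[Theorem 3, Remark]{Sh2}, an irreducible curve of degree $d$ with prescribed analytic singularities exists if their total Milnor number is at most $\frac19(d^2-2d+3)$. This bound exceeds $d^2/18$.
\end{proof}

\begin{corollary}\label{proper}
The condition $\sum\theta_{1/3}<(d+3)^2$ is asymptotically proper for the quasihomogeneous types that have $\nu\le2$ or satisfy the hypothesis of \ref{low}\,(ii). This class contains all quasihomogeneous singularities without a smooth branch, all $u^{m_1}+v^{m_2}$, and the general binary forms.
\end{corollary}

\begin{proof}
By \ref{est}\,(i), $\theta_{1/3}\le\max\{\frac32\nu,9\}\,\eta$. If $\nu>2$, this is less than $5\nu\eta$, and the curves of \ref{low}\,(ii) serve with $A=5$. If $\nu\le2$, it is at most $36\mu$. In that case $V_d(r\cdot f)$ is empty as soon as $r\mu>(d-1)^2$, and $A=37$ serves.
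\end{proof}

\begin{sub}\textbf{Problem.}
Is the condition $\sum\theta_{1/3}<(d+3)^2$ asymptotically proper for all analytic types? Among the quasihomogeneous ones, the case left open is that $\nu>2$ is attained only along branches of $f$. There the construction in \ref{low}\,(ii) gives reducible curves.
\end{sub}

\begin{thebibliography}{GLS3}
\bibitem[CS]{CS} L. Chiantini, E. Sernesi: Nodal curves on surfaces of general type. Math. Ann. 307 (1997), 41--56.
\bibitem[GH]{GH} P. Griffiths, J. Harris: Principles of Algebraic Geometry. Wiley, 1978.
\bibitem[GL]{GL} G.-M. Greuel, C. Lossen: Equianalytic and equisingular families of curves on surfaces. Manuscripta Math. 91 (1996), 323--342. Numbering as in arXiv:alg-geom/9503011.
\bibitem[GLS1]{GLS1} G.-M. Greuel, C. Lossen, E. Shustin: New asymptotics in the geometry of equisingular families of curves. Internat. Math. Res. Notices (1997), no. 13, 595--611.
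\bibitem[GLS2]{GLS2} G.-M. Greuel, C. Lossen, E. Shustin: Castelnuovo function, zero-dimensional schemes and singular plane curves. J. Algebraic Geom. 9 (2000), 663--710; arXiv:math/9903179.
\bibitem[GLS3]{GLS3} G.-M. Greuel, C. Lossen, E. Shustin: Equisingular families of projective curves. In: Global Aspects of Complex Geometry, Springer, 2006; arXiv:math/0612310.
\bibitem[Ke]{Ke} T. Keilen: Smoothness of equisingular families of curves. Trans. Amer. Math. Soc. 357 (2005), 2467--2481; arXiv:math/0308247.
\bibitem[KL]{KL} T. Keilen, C. Lossen: A new invariant for plane curve singularities. Rend. Sem. Mat. Univ. Pol. Torino 63 (2005), 15--42; arXiv:math/0409404.
\bibitem[La]{La} R. Lazarsfeld: Lectures on linear series. IAS/Park City Math. Ser. 3 (1997), 161--219.
\bibitem[MY]{MY} J. Mather, S. S.-T. Yau: Classification of isolated hypersurface singularities by their moduli algebras. Invent. Math. 69 (1982), 243--251.
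\bibitem[Mu]{Mu} D. Mumford: Lectures on Curves on an Algebraic Surface. Princeton Univ. Press, 1966.
\bibitem[Sa]{Sa} K. Saito: Theory of logarithmic differential forms and logarithmic vector fields. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.
\bibitem[Sh1]{Sh1} E. Shustin: Smoothness of equisingular families of plane algebraic curves. Internat. Math. Res. Notices (1997), no. 2, 67--82.
\bibitem[Sh2]{Sh2} E. Shustin: Analytic order of singular and critical points. Trans. Amer. Math. Soc. 356 (2004), 953--985; arXiv:math/0209043.
\end{thebibliography}

\end{document}
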